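\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of the stability of Lamb dipoles without the finite mass condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abe, Choi and Jeong proved that the Lamb dipole is orbitally stable in the two-dimensional Euler equations among odd vorticities that are non-negative in the upper half plane and have finite enstrophy and impulse. We give a short proof of their theorem. It rests on one inequality, obtained by truncating a Newton potential in $\R^4$, which bounds the error in the traveling wave equation by conserved quantities. The proof needs no dichotomy argument, Euler--Lagrange equation, moving planes, linearization or modulation.
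\end{abstract}

\maketitle

\section{Introduction}

\subsection{Lamb dipoles}
The vorticity $\zeta$ of a planar ideal fluid obeys the Euler equations
\begin{equation}\label{eq:Euler}
\partial_t\zeta+v\cdot\nabla\zeta=0,\qquad v=k*\zeta,\qquad k(x)=\frac{(-x_2,x_1)}{2\pi|x|^2}.
\end{equation}
All vorticities in this paper are odd in $x_2$, and we identify them with their restrictions to $\R^2_+=\{x_2>0\}$. They belong to the space $K$ of functions with finite norm
\[
\|\omega\|_K=\|\omega\|_{L^2(\R^2_+)}+\|x_2\omega\|_{L^1(\R^2_+)},
\]
and need not be integrable. The stream function of $\omega\in K$ is
\[
\psi(x)=\int_{\R^2_+}G(x,z)\omega(z)\,dz,\qquad G(x,z)=\frac1{4\pi}\log\Big(1+\frac{4x_2z_2}{|x-z|^2}\Big),
\]
and its energy, enstrophy and impulse are
\[
E[\omega]=\frac12\int_{\R^2_+}\psi\omega\,dx,\qquad Z[\omega]=\int_{\R^2_+}\omega^2dx,\qquad P[\omega]=\int_{\R^2_+}x_2\omega\,dx .
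\]

\begin{defn}[Lamb dipole]
Let $J_m$ be the Bessel functions of the first kind and let $c_0$ be the first positive zero of $J_1$. The Lamb dipole with parameters $\lambda,W>0$ is, in polar coordinates,
\[
\omega_L=-\frac{2W\sqrt\lambda}{J_0(c_0)}\,J_1(\sqrt\lambda\, r)\sin\theta\quad\text{for } r<\frac{c_0}{\sqrt\lambda},\qquad \omega_L=0\quad\text{elsewhere}.
\]
\end{defn}

The dipole has impulse $c_0^2\pi W/\lambda$. It solves $\omega=\lambda(\psi-Wx_2)_+$ in $\R^2_+$, where $s_+=\max\{s,0\}$, so that $\omega_L(x-Wte_1)$ is a traveling wave of \eqref{eq:Euler}.

\subsection{The statement of the main result}
By a \emph{global weak solution} with initial data $\zeta_0$ we mean a bounded map $\zeta:[0,\infty)\to K$, weakly continuous in $L^2$, such that with $v=k*\zeta$,
\begin{equation}\label{eq:WF}
\int_0^\infty\!\!\int_{\R^2}\zeta\,(\partial_t\phi+v\cdot\nabla\phi)\,dx\,dt+\int_{\R^2}\zeta_0\,\phi(\cdot,0)\,dx=0,\qquad \phi\in C_c^\infty(\R^2\times[0,\infty)).
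\end{equation}
Our purpose is to give a new proof of the following theorem of Abe, Choi and Jeong \cite[Theorem 1.3]{ACJ}.

\begin{thm}\label{t:main}
Let $\lambda,W>0$. For every $\varepsilon>0$ there is $\delta>0$ with the following property. If $\zeta_0\in K$ is non-negative in $\R^2_+$ and
\begin{equation}\label{eq:S1}
\inf_{\tau\in\R}\|\zeta_0-\omega_L(\cdot+\tau e_1)\|_{L^2(\R^2_+)}+\Big|P[\zeta_0]-\frac{c_0^2\pi W}{\lambda}\Big|\le\delta,
\end{equation}
then \eqref{eq:Euler} has a global weak solution with initial data $\zeta_0$ such that
\begin{equation}\label{eq:S2}
\inf_{\tau\in\R}\|\zeta(t)-\omega_L(\cdot+\tau e_1)\|_K\le\varepsilon\qquad\text{for all }t\ge0.
\end{equation}
\end{thm}

If $\zeta$ solves \eqref{eq:Euler}, then so does $W\sqrt\lambda\,\zeta(\sqrt\lambda x,W\sqrt\lambda t)$, and each term in \eqref{eq:S1} and in $\|\cdot\|_K$ changes by a fixed factor. We therefore take $\lambda=W=1$ from now on.

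\subsection{Research on the stability of Lamb dipoles}

\subsubsection{Variational proofs}
Burton \cite{Bu96}, \cite{Bu05} characterized the Lamb dipole variationally, and Burton--Nussenzveig Lopes--Lopes Filho \cite{BNL} proved the stability of sets of energy-maximizing vortex pairs. Abe--Choi \cite{AC} and Wang \cite{Wang} obtained the stability of the Lamb dipole for data of finite mass. The work \cite{ACJ} removed the mass condition by means of an energy inequality of Abe--Jeong--Yao \cite{AJY}.

The proof in \cite{ACJ} has three parts. Minimizing sequences for $Z/2-E$ at fixed impulse are shown to be compact by going through the alternatives of Lions' lemma \cite{Lions}. Minimizers are identified through the Euler--Lagrange equation, elliptic regularity, an expansion at infinity and a moving plane theorem. Finally, weak solutions conserving $E$, $Z$ and $P$ are constructed with the help of the DiPerna--Lions theory.

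Closest to our tools is the recent work of Huang--Tong \cite{HT}. They study a dual problem for the stream function by a lift to $\R^4$ and rearrangements, and in the quadratic case they identify its minimizers with Lamb dipoles. They construct minimizers from a symmetrized sequence, while for stability one has to treat arbitrary sequences.

\subsubsection{Coercivity estimates}
Li--Song--Zhou \cite{LSZ} gave a second proof of stability. They analyze the spectrum of the second variation, prove the coercivity of a Lyapunov functional, and modulate the position and the amplitude of the dipole. This also yields a sharp rate and controls the speed of the dipole; we obtain neither. Related coercivity estimates appear in \cite{AJQZ} and \cite{Min}. For bounded data satisfying a moment condition, Abe--Choi--Jeong--Qin \cite{ACJQ} proved a stability theorem without the sign condition.

\subsection{The idea of the proof: an energy inequality with a remainder}
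We derive Theorem \ref{t:main} from the following inequality and its proof.

\begin{thm}\label{t:rem}
If $\omega\in K$ is non-negative in $\R^2_+$ and $P[\omega]\le c_0^2\pi$, then
\begin{equation}\label{eq:rem2}
\|\omega-(\psi-x_2)_+\|_{L^2(\R^2_+)}^2\le c_0^2\pi+Z[\omega]-2E[\omega].
\end{equation}
The right-hand side vanishes for $\omega=\omega_L$.
\end{thm}

To prove it, we regard $\psi/x_2$ as a Newton potential in $\R^4$ and cut it at height $1$. The impulse bounds the capacity of the set where the potential exceeds $1$, and hence its volume. The Faber--Krahn inequality on this set gives \eqref{eq:rem2}.

By \eqref{eq:rem2}, a flow starting near $\omega_L$ almost solves $\omega=(\psi-x_2)_+$ at every time. This equation and the bound on the impulse both pass to weak limits. The case of equality in the same argument shows that a non-zero limit is a translate of $\omega_L$. Such a limit carries all the enstrophy and impulse, so the convergence is strong. Thus we never have to exclude dichotomy or to show that the limit is a minimizer. Moreover, only upper bounds on $Z$ and $P$ are used, and weak solutions inherit these by lower semicontinuity.

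Apart from standard facts on Sobolev spaces, the Laplacian and smooth Euler flows, we use only the two textbook rearrangement inequalities stated in Section \ref{s:sym}. Several ideas are borrowed. The lift to $\R^4$ is taken from \cite{Yang}, \cite{AC}, \cite{ACJ}; see \cite{AF} for its analogue for Hill's vortex. The proof of Lemma \ref{l:key} contains the classical symmetrization proofs of the isocapacitary and Faber--Krahn inequalities \cite{PS}. In the half plane, the latter becomes an inequality of Payne--Weinberger \cite{PW}. Cutting a function in two and using an eigenvalue of a ball for one piece recalls the proof of the sharp Nash inequality by Carlen--Loss \cite{CL}. Translating a sequence to get a non-zero weak limit goes back to Lieb \cite{Lieb83} and Lions \cite{Lions}, and the final argument by contradiction to Cazenave--Lions \cite{CaL}.

\section{The variational principle}

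After passing to $\R^4$, we prove Theorem \ref{t:rem} and deduce the uniqueness and compactness statements needed for stability. We write $\|\cdot\|_p$ for the norm of $L^p(\R^4)$, and integrals without a domain are over $\R^4$.

\subsection{The lift to four dimensions}
Let $\Gamma(y)=1/(4\pi^2|y|^2)$ be the fundamental solution of $-\Delta$ in $\R^4$, and let $\dot H^1=\{g\in L^4(\R^4):\nabla g\in L^2(\R^4)\}$. By the Sobolev inequality, $f\mapsto\varphi=\Gamma*f$ is a bounded linear map from $L^{4/3}$ to $\dot H^1$, and $\varphi$ is the only element of $\dot H^1$ with
\begin{equation}\label{eq:weak}
\int\nabla\varphi\cdot\nabla g\,dy=\int fg\,dy\qquad\text{for all }g\in\dot H^1.
\end{equation}
In particular, $D[f]=\int f\varphi\,dy=\|\nabla\varphi\|_2^2$ is continuous on $L^1\cap L^2\subset L^{4/3}$.

The \emph{lift} of a function $\omega$ on $\R^2_+$ is $f(y)=\omega(y_1,|y'|)/|y'|$, where $y=(y_1,y')\in\R\times\R^3$.

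\begin{prop}\label{p:lift}
If $f$ is the lift of $\omega\in K$, then $\Gamma*f$ is the lift of $\psi$, and
\begin{equation}\label{eq:lift}
\|f\|_1=4\pi\|x_2\omega\|_{L^1(\R^2_+)},\qquad \|f\|_2^2=4\pi Z[\omega],\qquad D[f]=8\pi E[\omega].
\end{equation}
\end{prop}

\begin{proof}
Use polar coordinates in $y'$ and note that, for $x,z\in\R^2_+$ and $e\in\mathbb S^2$,
\[
\int_{\mathbb S^2}\Gamma(x_1-z_1,x_2e-z_2\sigma)\,d\sigma=\frac1{2\pi}\int_{-1}^1\frac{ds}{|x-z|^2+2x_2z_2(1-s)}=\frac{G(x,z)}{x_2z_2}.\qedhere
\]
\end{proof}

Set $B=B(0,c_0)\subset\R^4$ and $\kappa=4\pi^2c_0^2$. The lift of $\omega_L$ is the radial function
\[
F(y)=-\frac{2J_1(|y|)}{J_0(c_0)|y|}\,1_B(y).
\]
Bessel's equation says that $-\Delta F=F$ in $B$. Since $J_0(c_0)=J_1'(c_0)<0$, we have $F>0$ in $B$, while $F=0$ and $\partial_rF=-2/c_0$ on $\partial B$. Being positive, $F$ is the first Dirichlet eigenfunction of $B$. Hence
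\begin{equation}\label{eq:Poincare}
\|g\|_2\le\|\nabla g\|_2\quad\text{for }g\in H^1_0(B),\quad\text{with equality only for multiples of }F.
\end{equation}
The function equal to $1+F$ in $B$ and to $c_0^2/|y|^2$ outside $B$ is of class $C^1$, belongs to $\dot H^1$ and has Laplacian $-F$. It is therefore $\Gamma*F$. The divergence theorem and $|\mathbb S^3|=2\pi^2$ now give
\begin{equation}\label{eq:F}
\|F\|_1=-\int_B\Delta F\,dy=\kappa,\qquad D[F]=\int F(1+F)\,dy=\kappa+\|F\|_2^2.
\end{equation}
Also, for $0\le g\in L^1\cap L^2$, the identity $|g-F|=g-F+2(F-g)_+$ yields
\begin{equation}\label{eq:L1}
\|g-F\|_1\le\|g\|_1-\kappa+2|B|^{1/2}\|g-F\|_2 .
\end{equation}

\subsection{The energy inequality}\label{s:sym}
For $g\ge0$, let $g^*$ be the radial non-increasing function whose superlevel sets have the same measure as those of $g$. It has the same $L^p$ norms as $g$. We use two facts.
\begin{itemize}
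\item[(PS)] \textbf{P\'olya--Szeg\H o inequality} \cite[Lemma 7.17]{LL}. If $0\le g\in\dot H^1$, then $g^*\in\dot H^1$ and $\|\nabla g^*\|_2\le\|\nabla g\|_2$.
\item[(R)] \textbf{Riesz inequality, in Lieb's strict form} \cite[Theorems 3.7 and 3.9]{LL}. If $0\le f\in L^1\cap L^2$, then $D[f]\le D[f^*]$, with equality only if $f$ is a translate of $f^*$.
\end{itemize}

\begin{lem}\label{l:key}
Let $0\le f\in L^1\cap L^2(\R^4)$ and $\|f\|_1\le\kappa$. Set $\varphi=\Gamma*f$ and $u=(\varphi-1)_+$. Then $u^*\in H^1_0(B)$ and
\begin{equation}\label{eq:rem4}
\|f-u\|_2^2\le\kappa+\|f\|_2^2-D[f].
\end{equation}
\end{lem}

\begin{proof}
Write $\varphi=u+w$ with $w=\min\{\varphi,1\}$. Taking $g=u$ and $g=w$ in \eqref{eq:weak}, we get
\begin{equation}\label{eq:test}
\|\nabla u\|_2^2=\int fu\,dy,\qquad \|\nabla w\|_2^2=\int fw\,dy\le\kappa .
\end{equation}
Let $\rho$ be the radius of a ball with the same volume as $\{\varphi>1\}$. Then $u^*=0$ for $r>\rho$, while $w^*=1$ for $r<\rho$ and $w^*\to0$ as $r\to\infty$. If $\rho>0$, the Cauchy--Schwarz inequality, (PS) and \eqref{eq:test} give
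\[
1=\Big(\int_\rho^\infty\partial_rw^*\,dr\Big)^2\le\int_\rho^\infty\frac{dr}{r^3}\int_\rho^\infty|\partial_rw^*|^2r^3dr=\frac{\|\nabla w^*\|_2^2}{4\pi^2\rho^2}\le\frac{c_0^2}{\rho^2}.
\]
Thus $\rho\le c_0$ and $u^*\in H^1_0(B)$. By \eqref{eq:Poincare}, (PS) and \eqref{eq:test},
\begin{equation}\label{eq:chain}
\|u\|_2^2=\|u^*\|_2^2\le\|\nabla u^*\|_2^2\le\|\nabla u\|_2^2=\int fu\,dy .
\end{equation}
Expanding the square, we conclude that
\[
\|f-u\|_2^2\le\|f\|_2^2-\int fu\,dy=\|f\|_2^2-D[f]+\int fw\,dy\le\|f\|_2^2-D[f]+\kappa.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rem}]
Apply \eqref{eq:rem4} to the lift of $\omega$, use Proposition \ref{p:lift}, and divide by $4\pi$. The last assertion follows from \eqref{eq:F}.
\end{proof}

\begin{rem}
Applying \eqref{eq:rem4} to the dilations of any non-zero $f\ge0$, multiplied by constants so as to have mass $\kappa$, gives $D[f]\le s\|f\|_2^2+\|f\|_1^2/(s\kappa)$ for all $s>0$. The best choice of $s$ recovers the sharp inequality $E\le P\sqrt Z/(c_0\sqrt\pi)$ of \cite[Theorem 1.4]{ACJ}.
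\end{rem}

\subsection{Uniqueness}

\begin{lem}\label{l:unique}
In Lemma \ref{l:key}, suppose that $f=u$ and $f\ne0$. Then $f$ is a translate of $F$.
\end{lem}

\begin{proof}
The two ends of \eqref{eq:chain} agree, so $f^*=cF$ by \eqref{eq:Poincare}. Here $c=\|f\|_1/\kappa\in(0,1]$. Since $\varphi=1+f$ wherever $f>0$, \eqref{eq:F} gives
\[
D[f]=\|f\|_1+\|f\|_2^2=c\kappa+c^2\|F\|_2^2\ge c^2\kappa+c^2\|F\|_2^2=D[f^*].
\]
By (R), equality holds. Hence $c=1$, and $f$ is a translate of $f^*=F$.
\end{proof}

\subsection{Compactness}

\begin{thm}\label{t:compact}
Let $0\le f_n\in L^1\cap L^2(\R^4)$ satisfy
\begin{equation}\label{eq:seq}
\limsup_{n\to\infty}\|f_n\|_1\le\|F\|_1,\qquad\limsup_{n\to\infty}\|f_n\|_2\le\|F\|_2,\qquad\liminf_{n\to\infty}D[f_n]\ge D[F].
\end{equation}
Then there are $z_n\in\R^4$ such that $f_n(\cdot+z_n)\to F$ in $L^1\cap L^2$ along a subsequence. If the $f_n$ are even in $y'$, then $z_n$ can be taken on the $y_1$-axis.
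\end{thm}

\begin{proof}
Multiplying $f_n$ by constants that tend to $1$, we may assume $\|f_n\|_1\le\kappa$. By \eqref{eq:rem4}, \eqref{eq:seq} and \eqref{eq:F},
\begin{equation}\label{eq:approx}
\|f_n-(\Gamma*f_n-1)_+\|_2\to0 .
\end{equation}
For $R>1$, split $\Gamma$ into its parts on $\{|y|<1/R\}$, $\{|y|>R\}$ and $\{1/R\le|y|\le R\}$. Using Young's inequality for the first part, we obtain
\[
D[f_n]\le\frac{\|f_n\|_2^2}{4R^2}+\frac{\kappa^2}{4\pi^2R^2}+\frac{\kappa R^2}{4\pi^2}\sup_{z\in\R^4}\int_{B(z,R)}f_n\,dy .
\]
Fix $R$ so large that the first two terms add up to at most $D[F]/2$ for all $n$. After translating each $f_n$, we then have $\liminf_n\int_{B(0,R)}f_n\,dy>0$.

A subsequence converges weakly in $L^2$ and in $L^{4/3}$ to some $f\ge0$ with $0<\|f\|_1\le\kappa$. Then $\Gamma*f_n\to\Gamma*f$ weakly in $\dot H^1$, and strongly in $L^2_{\rm loc}$ by Rellich's theorem. So \eqref{eq:approx} gives $f=(\Gamma*f-1)_+$. By Lemma \ref{l:unique}, $f=F$ after one more translation. Since $\limsup_n\|f_n\|_2\le\|F\|_2$, the convergence is strong in $L^2$. By \eqref{eq:L1}, it is strong in $L^1$.

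Suppose that the original $f_n$ are even in $y'$, and write $z_n=(\tau_n,z_n')$. Then $f_n-F(\cdot-(\tau_n,\pm z_n'))\to0$ in $L^2$ for both signs, so $\|F(\cdot-(0,2z_n'))-F\|_2\to0$. As $F$ is non-zero and compactly supported, this forces $z_n'\to0$. We may therefore replace $z_n$ by $(\tau_n,0)$.
\end{proof}

\appendix

\section{Orbital stability}

It remains to construct a weak solution, which is done by the usual approximation, and to apply Theorem \ref{t:compact} to it.

\subsection{The existence of global weak solutions}
For $\omega\in K$, the field $v=k*\omega$ is divergence free, has curl $\omega$, and satisfies
\begin{equation}\label{eq:v}
\|v\|_{L^2(\R^2)}^2=4E[\omega],\qquad\|\nabla v\|_{L^2(\R^2)}^2=2Z[\omega].
\end{equation}
For $\omega\in C_c^\infty(\R^2_+)$ this is an integration by parts. It extends to $K$ by density, because $E$ is continuous on $K$ by \eqref{eq:lift}, and $\omega\mapsto k*\omega$ is bounded from $K$ to $L^2+L^\infty$. To see the latter, note that $k1_{\{|x|<1\}}$ is integrable, that $k1_{\{|x|\ge1\}}$ is bounded and has uniformly bounded $L^2$ norm on horizontal strips of width $2$, and that $\omega$ is integrable on $\{|x_2|\ge1\}$.

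\begin{prop}\label{p:exist}
For $0\le\zeta_0\in K$ there is a global weak solution such that, for all $t\ge0$,
\begin{equation}\label{eq:cons}
\zeta(t)\ge0\ \text{ in }\R^2_+,\qquad P[\zeta(t)]\le P[\zeta_0],\qquad Z[\zeta(t)]\le Z[\zeta_0],\qquad E[\zeta(t)]=E[\zeta_0].
\end{equation}
\end{prop}

\begin{proof}
Choose $0\le\zeta_{0,n}\in C_c^\infty(\R^2_+)$ converging to $\zeta_0$ in $K$. The odd extension of $\zeta_{0,n}$ generates a unique global smooth solution $\zeta_n$, which is transported by the flow of $v_n=k*\zeta_n$ and conserves energy, enstrophy and impulse \cite[Chapters 1 and 4]{MB}. By uniqueness it stays odd. Hence the flow preserves $\R^2_+$, and $\zeta_n\ge0$ there. With the Leray projection $\mathbb P$, the velocity solves
\begin{equation}\label{eq:vel}
\partial_tv_n+\mathbb P\,\nabla\cdot(v_n\otimes v_n)=0 .
\end{equation}

By \eqref{eq:v}, $v_n(t)$ is bounded in $H^1(\R^2)\subset L^4(\R^2)$, uniformly in $n$ and $t$. By \eqref{eq:vel}, the maps $v_n:[0,\infty)\to H^{-1}(\R^2)$ are uniformly Lipschitz. Along a diagonal subsequence, $v_n(t)$ converges weakly in $H^1$ for all rational $t\ge 0$, and hence for all $t\ge0$. The limit $v$ is bounded in $H^1$ and Lipschitz in $H^{-1}$, so it is weakly continuous in $H^1$.

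Set $\zeta=\operatorname{curl}v$. For each $t$ we have $\zeta_n(t)\rightharpoonup\zeta(t)$ in $L^2$, and $v_n(t)\to v(t)$ in $L^2_{\rm loc}$ by Rellich's theorem. By dominated convergence in $t$, both \eqref{eq:WF} and \eqref{eq:vel} pass to the limit. The function $\zeta(t)$ is odd, $\zeta(0)=\zeta_0$, and the three inequalities in \eqref{eq:cons} follow from weak convergence. Moreover $v=k*\zeta$, since both are divergence free $L^2$ fields with the same curl.

Finally, $v\in L^\infty(0,\infty;H^1)$ and $\partial_tv\in L^\infty(0,\infty;H^{-1})$. This implies that $\|v\|_{L^2}^2$ is locally absolutely continuous, with derivative $2\langle\partial_tv,v\rangle$ \cite[Chapter III, Lemma 1.2]{Temam}. By \eqref{eq:vel}, this derivative equals $\int_{\R^2}v\cdot\nabla|v|^2dx=0$, so $E$ is conserved.
\end{proof}

\subsection{Application to stability}

\begin{proof}[Proof of Theorem \ref{t:main}]
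By Proposition \ref{p:exist}, it suffices to show that for small $\delta$ every solution with the properties \eqref{eq:cons} satisfies \eqref{eq:S2}. Suppose that this fails for some $\varepsilon>0$. Then there are data $\zeta_{0,n}$ satisfying \eqref{eq:S1} with $\delta=1/n$, solutions $\zeta_n$ satisfying \eqref{eq:cons}, and times $t_n\ge0$ such that
\begin{equation}\label{eq:far}
\inf_{\tau\in\R}\|\zeta_n(t_n)-\omega_L(\cdot+\tau e_1)\|_K>\varepsilon .
\end{equation}
After translations in $x_1$, the lifts of $\zeta_{0,n}$ converge to $F$ in $L^2$ and their masses converge to $\kappa$. By \eqref{eq:L1} they converge in $L^1$ too, so their energies $D$ tend to $D[F]$. By \eqref{eq:cons} and \eqref{eq:lift}, the lifts $f_n$ of $\zeta_n(t_n)$ satisfy \eqref{eq:seq}. They are even in $y'$. Theorem \ref{t:compact} and \eqref{eq:lift} thus give $\tau_n\in\R$ such that $\|\zeta_n(t_n)-\omega_L(\cdot-\tau_ne_1)\|_K\to0$ along a subsequence. This contradicts \eqref{eq:far}.
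\end{proof}

\begin{rem}
Although the proof does not use it, the solution in Proposition \ref{p:exist} has the further properties listed in \cite[Proposition B.1]{ACJ}. Since $v\in L^\infty(0,\infty;H^1)$ is divergence free, $\zeta$ is strongly continuous in $L^2$ and conserves $Z$ \cite[Section II]{DL}. Let $\phi_R=x_2\chi(x/R)$, where $\chi\in C_c^\infty(\R^2)$ equals $1$ near the origin. By \eqref{eq:vel},
\[
\Big|\frac{d}{dt}\int_{\R^2}\zeta\phi_R\,dx\Big|\le C\|\nabla^2\phi_R\|_{L^\infty}\|v\|_{L^2}^2=O(1/R).
\]
So $P$ is conserved, and $x_2\zeta$ is continuous in $L^1$ by Scheff\'e's lemma.
\end{rem}

\end{document}
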